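\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newenvironment{theorem}{\subsection{}\textbf{Theorem.}\itshape}{\par\smallskip}
\newenvironment{proposition}{\subsection{}\textbf{Proposition.}\itshape}{\par\smallskip}
\newenvironment{corollary}{\subsection{}\textbf{Corollary.}\itshape}{\par\smallskip}
\newenvironment{definition}{\subsection{}\textbf{Definition.}\itshape}{\par\smallskip}
\newenvironment{remark}{\subsection{}\textbf{Remark.}}{\par\smallskip}

\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bbC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[A short proof of the Marcoux--Popov theorem]{A short proof that abelian, amenable operator algebras are similar to $C^*$-algebras}
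\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex Hilbert space and let $\cA$ be a closed, abelian subalgebra of $\cB(H)$. Marcoux and Popov proved that $\cA$ is amenable if and only if it has the total reduction property, and that this happens exactly when $\cA$ is similar to a $C^*$-algebra. We give a short proof of all three implications which uses only textbook results. The central argument of the original proof is replaced by the identity $S = SX + YS^2$, in which $SX$ and $Y$ are two of the matrix entries of a projection onto the graph of $S$.
\end{abstract}

\maketitle

%===================================================================
\section{Introduction.}

\subsection{}
Let $H \neq \{0\}$ be a complex Hilbert space. An \textbf{operator algebra} is a norm-closed subalgebra $\cA$ of $\cB(H)$; it need not be unital or separable. It is \textbf{similar to a $C^*$-algebra} if $W \cA W^{-1}$ is self-adjoint for some invertible $W \in \cB(H)$. A \textbf{representation} of $\cA$ is a continuous homomorphism $\varrho : \cA \to \cB(K)$, where $K$ is a Hilbert space. Subspaces are closed, and a \textbf{projection} is a bounded idempotent, self-adjoint or not.

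If $\cX$ is a Banach bimodule over a Banach algebra $\cA$, then so is $\cX^*$, with $(az)(x) = z(xa)$ and $(za)(x) = z(ax)$. A \textbf{derivation} $\delta : \cA \to \cX^*$ is a continuous linear map such that $\delta(ab) = a\delta(b) + \delta(a)b$. Following B.~Johnson~\cite{Joh1972}, one calls $\cA$ \textbf{amenable} if, for every $\cX$, each such $\delta$ has the form $\delta(a) = az - za$ with $z \in \cX^*$.

Whether an amenable operator algebra has to be similar to a $C^*$-algebra was for a long time an open question. M.V.~\v Se\u\i nberg~\cite{Sei1977} gave a positive answer for uniform algebras, G.~Willis~\cite{Wil1995} for algebras generated by one compact operator, J.A.~Gifford~\cite{Gif1997, Gif2006} for all algebras of compact operators, and Y.~Choi~\cite{Cho2013} for abelian subalgebras of finite von Neumann algebras. In general the answer is negative, by a nonseparable example of Y.~Choi, I.~Farah and N.~Ozawa~\cite{CFO2014}.

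Gifford approached the question through the following condition on invariant subspaces.

\begin{definition} \label{TRP}
An operator algebra $\cA$ has the \textbf{total reduction property} if, whenever $\varrho : \cA \to \cB(K)$ is a representation and $M \subseteq K$ is invariant for $\varrho(\cA)$, there is an invariant subspace $N$ with $M + N = K$ and $M \cap N = \{0\}$.
\end{definition}

By the closed graph theorem, this is the same as asking that $M$ be the range of a projection which commutes with $\varrho(\cA)$. We shall always use it in this form.

\subsection{}
The abelian case of the question was settled by L.W.~Marcoux and A.I.~Popov~\cite{MP2016}, who showed that
\begin{quotation}
for an abelian operator algebra, amenability, the total reduction property and similarity to a $C^*$-algebra are all equivalent.
\end{quotation}
This is Theorem~\ref{MainTheorem} below. We know of no proof other than theirs. (Our comparisons and statement numbers refer to the arXiv version of~\cite{MP2016}.)

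The main work in~\cite{MP2016} is the proof of an inequality $\norm{S}^2 \le \mu \norm{S^2}$ for $S \in \cA$, which occupies Proposition~2.5 and Theorem~2.6 there. Starting from Gifford's uniform bound for projections, Marcoux and Popov take a projection onto the graph of $S$. With a second projection they split its kernel into two parts, one of which is the graph of a closed, possibly unbounded operator $R$. Four claims concerning $S$ and $(S-R)^{-1}$ then lead to a contradiction.

Our observation is that the kernel need not be examined at all. The inequality can be read off from the $2 \times 2$ matrix of the first projection (Proposition~\ref{graph}). The second projection, the unbounded operator and the four claims all disappear. Treating all the graphs at once also removes the need to quote Gifford's uniform bound.

The new ingredient is Proposition~\ref{graph}, and the rest should be credited as follows. The plan of passing from the graph of $S$ to the spectral radius, and from there to the Gelfand transform, is that of~\cite{MP2016}. Graphs were used to study complemented lattices by C.K.~Fong~\cite{Fon1977}. Gifford~\cite{Gif1997, Gif2006} works with graphs of module maps and with block matrices of module projections, and obtaining uniform bounds from direct sums is also his device. Proposition~\ref{dense} is his adaptation~\cite[Proposition~4.2.1]{Gif1997} of \v Se\u\i nberg's argument. The similarity is produced by the averaging method of Sz.-Nagy, Day and Dixmier~\cite{SzN1947, Day1950, Dix1950}. That amenability implies the total reduction property is~\cite[Proposition~2.3.2]{Gif1997}, and that abelian $C^*$-algebras are amenable is due to Johnson~\cite{Joh1972}. We prove each of these steps, so that nothing from the theory of amenability, of nuclearity or of reduction algebras is assumed.

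%===================================================================
\section{The main result.}

\subsection{} \label{setup}
Let $\cA \subseteq \cB(H)$ be an abelian operator algebra, and put $\cA_1 = \cA + \bbC I$. This is a unital, abelian operator algebra which contains $\cA$ as a closed ideal. Let $\Sigma$ be its maximal ideal space and let $\Gamma : \cA_1 \to \cC(\Sigma)$ be the Gelfand transform, so that $\norm{\Gamma(S)}_\infty$ is the spectral radius $\spr(S)$. We shall show that the total reduction property forces $\Gamma$ to be bounded below and to have dense range.

A unital representation of $\cA_1$ has the same invariant subspaces and the same commutant as its restriction to $\cA$. Hence, if $\cA$ has the total reduction property, we may apply that property to unital representations of $\cA_1$.

Apart from basic functional analysis, we need two classical theorems. Both can be found in~\cite{Con1990}.

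\begin{theorem} \label{Fuglede} \emph{\textbf{[B.~Fuglede]}}
A bounded operator which commutes with a normal operator $N$ also commutes with $N^*$.
\end{theorem}

\begin{theorem} \label{MK} \emph{\textbf{[A.~Markov, S.~Kakutani]}}
Suppose that an abelian group acts on a dual Banach space by weak$^*$-continuous affine maps. Then the weak$^*$-closed convex hull of any bounded orbit contains a point fixed by the whole group.
\end{theorem}

This is the usual fixed point theorem for commuting affine maps, applied to the hull, which is invariant and weak$^*$-compact.

\subsection{}
For $S \in \cB(H)$, let $\Gr(S) = \{ (h, Sh) : h \in H \} \subseteq H \oplus H$ denote the graph of $S$. Our proof rests on the following statement about a single operator.

\begin{proposition} \label{graph}
Let $S \in \cB(H)$, and let $P$ be a projection of $H \oplus H$ onto $\Gr(S)$ which commutes with $S \oplus S$. Then
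\[
\norm{S} \le \norm{P} \, \big( 1 + \norm{S^2} \big).
\]
\end{proposition}

\begin{proof}
Since $P$ takes its values in $\Gr(S)$, its matrix has the form
\[
P = \begin{bmatrix} X & Y \\ SX & SY \end{bmatrix}.
\]
Since $P$ fixes each vector $(h, Sh)$, we have $I = X + YS$. Since $P$ commutes with $S \oplus S$, we have $SY = YS$. Therefore
\[
S = SX + SYS = SX + YS^2 .
\]
Both $SX$ and $Y$ are entries of $P$, so each has norm at most $\norm{P}$.
\end{proof}

\begin{theorem} \label{radius}
If $\cA \subseteq \cB(H)$ is an abelian operator algebra with the total reduction property, then there is a constant $\mu > 0$ such that
\[
\norm{S} \le \mu \, \spr(S) \qquad \text{for all } S \in \cA_1 .
\]
\end{theorem}

\begin{proof}
Let $\Lambda = \{ S \in \cA_1 : \norm{S^2} \le 1 \}$, and consider the Hilbert space direct sums
\[
M = \bigoplus_{S \in \Lambda} \Gr(S) \ \subseteq \ K = \bigoplus_{S \in \Lambda} (H \oplus H).
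\]
Let $T \in \cA_1$ act as $T \oplus T$ on each summand of $K$. Because $\cA_1$ is abelian, $M$ is invariant, and so there is a projection $E$ of $K$ onto $M$ which commutes with this action.

Fix $S \in \Lambda$, and let $P$ be the compression of $E$ to the summand $H \oplus H$ indexed by $S$. Then $P$ takes its values in $\Gr(S)$, fixes each vector of $\Gr(S)$, and commutes with $S \oplus S$. By Proposition~\ref{graph}, $\norm{S} \le 2\norm{P} \le 2\norm{E}$. Thus $\Lambda$ is bounded by $c := 2\norm{E}$.

Put $\mu = c^2$. Applying the bound just found to $S/c$, we see that for every $S \in \cA_1$,
\begin{equation} \label{descent}
\norm{S^2} \le \mu \quad \Longrightarrow \quad \norm{S} \le \mu .
\end{equation}
If $\spr(S) < 1$, then $\norm{S^{2^n}} \le \mu$ for some $n$, and $n$ applications of~\eqref{descent} give $\norm{S} \le \mu$. For general $S$, apply this to $S/t$ and let $t$ decrease to $\spr(S)$.
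\end{proof}

\begin{proposition} \label{dense} \emph{\textbf{[M.V.~\v Se\u\i nberg, J.A.~Gifford]}}
If $\cA \subseteq \cB(H)$ is an abelian operator algebra with the total reduction property, then $\Gamma(\cA_1)$ is dense in $\cC(\Sigma)$.
\end{proposition}

\begin{proof}
By the Hahn--Banach and Riesz theorems, it is enough to show that a regular complex Borel measure $\nu$ on $\Sigma$ which annihilates $\Gamma(\cA_1)$ is zero. Let $T \in \cA_1$ act on $L^2(|\nu|)$ as multiplication by $\Gamma(T)$, which is a normal operator. The closure $M$ of $\Gamma(\cA_1)$ in $L^2(|\nu|)$ is invariant, so it is the range of a projection commuting with these operators. By Theorem~\ref{Fuglede}, the projection commutes with their adjoints too. Hence $M$ is invariant under the adjoints, and
\[
\overline{f} g \in M \qquad \text{for all } f, g \in \Gamma(\cA_1).
\]
Integration against $\nu$ is continuous on $L^2(|\nu|)$, and so it vanishes on $M$. The functions $\overline{f} g$ span a unital, self-adjoint algebra which separates the points of $\Sigma$. By the Stone--Weierstrass theorem, $\nu = 0$.
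\end{proof}

It remains to put the pieces together. Recall that a unital abelian $C^*$-algebra is spanned by its unitary elements: a real function $f$ with $|f| \le 1$ is the average of $f \pm i \sqrt{1 - f^2}$.

\begin{theorem} \label{MainTheorem} \emph{\textbf{[L.W.~Marcoux, A.I.~Popov]}}
For a closed, abelian subalgebra $\cA$ of $\cB(H)$, each of the following statements implies the other two:
\begin{enumerate}
\item[(a)] $\cA$ is amenable;
\item[(b)] $\cA$ has the total reduction property;
\item[(c)] $\cA$ is similar to a $C^*$-algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
\begin{enumerate}
\item[(a)] implies (b):
Let $\varrho : \cA \to \cB(K)$ be a representation, let $M$ be an invariant subspace, and let $P$ be the orthogonal projection onto $M$. The space
\[
\mathcal{Y} = \{ T \in \cB(K) : TK \subseteq M \text{ and } TM = \{0\} \}
\]
is weak$^*$-closed, and is stable under left and right multiplication by $\varrho(\cA)$. It is therefore a dual bimodule, namely the dual of a quotient of the trace class. The derivation $a \mapsto \varrho(a) P - P \varrho(a)$ takes its values in $\mathcal{Y}$, so it equals $a \mapsto \varrho(a) T - T \varrho(a)$ for some $T \in \mathcal{Y}$. Then $P - T$ commutes with $\varrho(\cA)$, maps $K$ into $M$, and fixes each vector of $M$. It is the required projection.

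\smallskip
\item[(b)] implies (c):
By Theorem~\ref{radius} and Proposition~\ref{dense}, $\Gamma$ is an isomorphism of $\cA_1$ onto $\cC(\Sigma)$ with $\norm{\Gamma^{-1}} \le \mu$. Hence
\[
\cU = \{ U \in \cA_1 : |\Gamma(U)| = 1 \text{ on } \Sigma \}
\]
is an abelian group of invertible operators, bounded by $\mu$, which spans $\cA_1$. It acts on $\cB(H)$ by $T \mapsto U^* T U$, and the orbit of $I$ lies in the convex, weak$^*$-closed set $\{ T : \mu^{-2} I \le T \le \mu^2 I \}$. By Theorem~\ref{MK}, this set contains an operator $Q$ with $U^* Q U = Q$ for all $U \in \cU$.

Put $W = Q^{1/2}$. Each $W U W^{-1}$ is an invertible isometry. So $W \cA_1 W^{-1}$ is a closed algebra spanned by a group of unitaries, and is thus a $C^*$-algebra. Its closed ideal $W \cA W^{-1}$ is then a $C^*$-algebra as well.

\smallskip
\item[(c)] implies (a):
Amenability is preserved by isomorphisms of Banach algebras, so we may suppose that $\cA$ is an abelian $C^*$-algebra. Let $\delta : \cA \to \cX^*$ be a derivation. Adjoin a new identity $1$ to $\cA$ to obtain a unital abelian $C^*$-algebra $\cD$. Let $1$ act as the identity on both sides of $\cX$, and extend $\delta$ to a derivation of $\cD$ by setting $\delta(1) = 0$. For unitary $u \in \cD$, define
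\[
\alpha_u(z) = \big( uz - \delta(u) \big) u^{-1}, \qquad z \in \cX^* .
\]
These maps are affine and weak$^*$-continuous, the derivation identity gives $\alpha_u \alpha_v = \alpha_{uv}$, and the orbit of $0$ is bounded. By Theorem~\ref{MK} they have a common fixed point $z$. This says that $\delta(u) = uz - zu$ for every unitary $u$, and by linearity $\delta(a) = az - za$ for every $a \in \cA$. \qedhere
\end{enumerate}
\end{proof}

%===================================================================
\section{Consequences of the proof}

\subsection{}
The argument above yields two small improvements of results in~\cite{MP2016}. The first concerns constants. Gifford~\cite[Lemma~1.7]{Gif2006} showed that an operator algebra with the total reduction property has a \textbf{projection constant} $\kappa$: each invariant subspace of a contractive representation is the range of a commuting projection of norm at most $\kappa$. In~\cite[Remarks~2.7(a)]{MP2016}, the inequality $\norm{S}^2 \le \mu \norm{S^2}$ is obtained for $\mu > (9\kappa^2 + 12\kappa^4 + 12\kappa^5)^2$.

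\begin{corollary}
Let $\cA$ be an abelian operator algebra with the total reduction property and projection constant $\kappa$. Then
\[
\norm{S}^2 \le 4\kappa^2 \norm{S^2} \quad \text{and} \quad \norm{S} \le 4\kappa^2 \spr(S) \qquad \text{for all } S \in \cA,
\]
and $W \cA W^{-1}$ is a $C^*$-algebra for some invertible $W$ with $\norm{W} \, \norm{W^{-1}} \le 16 \kappa^4$.
\end{corollary}

\begin{proof}
The representation in the proof of Theorem~\ref{radius} is contractive, so we may choose $\norm{E} \le \kappa$. Then $\Lambda$ is bounded by $2\kappa$, which gives the first inequality by scaling, and we may take $\mu = 4\kappa^2$. The operator $W$ in the proof of Theorem~\ref{MainTheorem} satisfies $\mu^{-1} I \le W \le \mu I$.
\end{proof}

\subsection{}
The second improvement concerns algebras which need not be abelian. Write $\cA^{(\infty)} = \{ T \oplus T \oplus \cdots : T \in \cA \}$. In Gifford's terminology, $\cA$ has the \textbf{complete reduction property} if each invariant subspace of $\cA^{(\infty)}$ has an invariant topological complement. The next result extends~\cite[Remarks~2.7(b)]{MP2016}, which deals with the centre of an algebra with the total reduction property.

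\begin{corollary} \label{centre}
Let $\cA \subseteq \cB(H)$ be an operator algebra with the complete reduction property, and let $\cZ = \cA' \cap \cA''$ be the centre of its commutant. Then the spectral radius is equivalent to the norm on $\cZ$. In particular, $\cZ$ contains no non-zero quasinilpotent operator.
\end{corollary}

\begin{proof}
Let $(S_n)$ be any sequence in $\cZ$ with $\norm{S_n^2} \le 1$. Since $S_n \in \cA'$, the subspace $\bigoplus_n \Gr(S_n)$ is invariant for $\cA^{(\infty)}$, and so it is the range of a projection $E$ commuting with $\cA^{(\infty)}$. The compression of $E$ to the $n$th copy of $H \oplus H$ is a projection onto $\Gr(S_n)$. Its entries lie in $\cA'$, and hence commute with $S_n \in \cA''$. By Proposition~\ref{graph}, $\norm{S_n} \le 2\norm{E}$ for all $n$. The set $\{ S \in \cZ : \norm{S^2} \le 1 \}$ therefore contains no unbounded sequence, so it is bounded. The last paragraph of the proof of Theorem~\ref{radius} now applies with $\cZ$ in place of $\cA_1$.
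\end{proof}

\begin{remark}
The complete reduction property cannot replace the total reduction property in Theorem~\ref{MainTheorem}, as a familiar example shows. Let $U$ be a diagonal unitary operator on $\ell^2$ whose eigenvalues $\lambda_n$ are dense in the unit circle, and let $\cA$ be the unital operator algebra which it generates. The powers of $(I + \overline{\lambda_n} U)/2$ converge strongly to the spectral projection of $U$ at $\lambda_n$, and the same holds for $U \oplus U \oplus \cdots$. Every invariant subspace of $\cA^{(\infty)}$ is therefore reducing. But $\cA$ is isomorphic to the disc algebra, whose Gelfand transform is not surjective, so it is not similar to a $C^*$-algebra. Thus Proposition~\ref{dense} is the step at which representations other than multiples of the given one are really needed.
\end{remark}

%===================================================================
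\end{document}
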